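\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\xxi}{\boldsymbol{\xi}}
\newcommand{\pph}{\boldsymbol{\varphi}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\rhoin}{\rho_{\mathrm{in}}}
\newcommand{\sigin}{\sigma_{\mathrm{in}}}
\newcommand{\uin}{\uu_{\mathrm{in}}}
\newcommand{\Ein}{E_{\mathrm{in}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\begin{center}
{\large\bf A short existence proof for a spray model\\
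in which the fluid absorbs the small droplets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Benjelloun, Desvillettes and Moussa obtained global weak solutions for a
coupling of the Vlasov and incompressible Navier--Stokes equations in which
droplets break up and their fragments add to the density of the fluid. We give
a short, self-contained proof of their theorem. Approximate solutions are built
on the whole time interval by solving finitely many linear problems. One
estimate, for density-weighted projections of the velocity, shows both that
this construction terminates and that the approximate velocities are compact.
The proof needs no Schauder theorem, no DiPerna--Lions theory, no commutator
lemma and no continuation of local solutions.
\end{abstract}

\section{Introduction}

In a thin spray, droplets of negligible total volume move through a gas and
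exchange momentum with it by friction. When a droplet breaks into very small
fragments, these take on the velocity of the gas almost at once, and from then
on they only make the gas heavier. Starting from this observation, Benjelloun,
Desvillettes and Moussa \cite{BDM} formally derived the system
\begin{align}
&\nabla_\xx\cdot\uu=0, \label{s1}\\
&\partial_t f+\xxi\cdot\nabla_\xx f+\nabla_{\xxi}\cdot[(\uu-\xxi)f]=-f, \label{s2}\\
&\partial_t\rho+\nabla_\xx\cdot(\rho\,\uu)=\int_{\R^3}f\,\dd\xxi, \label{s3}\\
&(1+\rho)\big[\partial_t\uu+\nabla_\xx\cdot(\uu\otimes\uu)\big]+\nabla_\xx p-\Delta_\xx\uu
 =2\int_{\R^3}(\xxi-\uu)f\,\dd\xxi, \label{s4}\\
&(f,\rho,\uu)|_{t=0}=(\fin,\rhoin,\uin). \label{s5}
\end{align}
Here $f(t,\xx,\xxi)\ge0$ is the density of unbroken droplets at position
$\xx\in\T^3=\R^3/\mathbb{Z}^3$ with velocity $\xxi\in\R^3$, and
$\rho(t,\xx)\ge0$ is the density of the fragments. The fluid has velocity $\uu$,
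pressure $p$ and total density
\[
\sigma:=1+\rho\ge1 .
\]

We first fix the notation. The signs $\int$ and $\iint$ without a domain stand
for integration over $\T^3$ and $\T^3\times\R^3$, and $\|\cdot\|_q$ is the
$\Lp^q$ norm on either of these sets. We abbreviate $\Lp^r(0,T;\Lp^q(\T^3))$ to
$\Lp^r_t(\Lp^q_\xx)$, and likewise for $\Hs^1$. The velocity moments of $f$ are
\[
m_\alpha f:=\int_{\R^3}|\xxi|^\alpha f\,\dd\xxi,\qquad
\mm_1f:=\int_{\R^3}\xxi f\,\dd\xxi,\qquad M_\alpha f:=\int m_\alpha f .
\]
The energy and the dissipation of a triplet $(f,\rho,\uu)$ are
\[
E:=\frac12M_2f+\frac12\int\sigma|\uu|^2,\qquad
D:=\|\nabla_\xx\uu\|_2^2+\frac32\iint|\uu-\xxi|^2f .
\]
We write $\sigin:=1+\rhoin$, and $\Ein$ for the energy of
$(\fin,\rhoin,\uin)$. Our purpose is to give a simple proof of the following
result, which is Theorem~1.1 of \cite{BDM}.

\begin{thm}\label{thm}
Let $T>0$. Let $\fin\in\Lp^\infty(\T^3\times\R^3)$ and
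$\rhoin\in\Lp^\infty(\T^3)$ be nonnegative, with
$(1+|\xxi|^2)\fin\in\Lp^1(\T^3\times\R^3)$, and let $\uin\in\Lp^2(\T^3)$ be
divergence-free. Then \eqref{s1}--\eqref{s5} has a weak solution on $[0,T]$
with $f\ge0$, $\rho\ge0$,
\[
f\in\Lp^\infty([0,T]\times\T^3\times\R^3),\qquad
\rho\in\Lp^\infty_t(\Lp^{5/3}_\xx),\qquad
\uu\in\Lp^2_t(\Hs^1_\xx)\cap\Lp^\infty_t(\Lp^2_\xx).
\]
This solution satisfies
$\|f\|_{\Lp^\infty([0,T]\times\T^3\times\R^3)}\le e^{2T}\|\fin\|_\infty$ and
\begin{equation}\label{energy}
E(t)+\int_0^tD(s)\,\dd s\le\Ein\qquad\text{for almost every }t\in[0,T].
\end{equation}
\end{thm}

\begin{rmk}
As in \cite[Remark 1.1]{BDM}, the momentum equation is taken in conservative
form and the pressure is eliminated. Thus a weak solution satisfies
$\nabla_\xx\cdot\uu=0$ and
\begin{align}
&\iint\fin\,\psi(0)+\int_0^T\!\!\iint f\big[\partial_t\psi+\xxi\cdot\nabla_\xx\psi
 +(\uu-\xxi)\cdot\nabla_{\xxi}\psi-\psi\big]\,\dd t=0, \label{w1}\\
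&\int\rhoin\,\chi(0)+\int_0^T\!\!\int\big[\rho\,(\partial_t+\uu\cdot\nabla_\xx)\chi
 +\chi\,m_0f\big]\,\dd t=0, \label{w2}\\
&\int\sigin\uin\cdot\pph(0)+\int_0^T\!\!\int\big[\sigma\uu\cdot(\partial_t+\uu\cdot\nabla_\xx)\pph
 -\nabla_\xx\uu:\nabla_\xx\pph+(2\mm_1f-\uu\,m_0f)\cdot\pph\big]\,\dd t=0, \label{w3}
\end{align}
for all smooth $\psi$ with compact support in $[0,T)\times\T^3\times\R^3$, and
all smooth $\chi,\pph$ with compact support in $[0,T)\times\T^3$ and
$\nabla_\xx\cdot\pph=0$. Applying \eqref{w3} to the Leray projection of an
arbitrary test field gives the projected equation used in \cite{BDM}, together
with its initial condition. The quantifier on $t$ in \eqref{energy} is that of
\cite[Proposition 3.2]{BDM}.
\end{rmk}

\begin{rmk}
The proof uses the boundedness of $\rhoin$ only through the conditions
$\rhoin\in\Lp^{5/3}(\T^3)$ and $\Ein<\infty$. The theorem therefore holds under
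these weaker assumptions.
\end{rmk}

Global weak solutions of the Vlasov--Navier--Stokes system with constant fluid
density were constructed in \cite{AB,BDGM,Yu}. A bounded variable density is
treated in \cite{WY}, and a breakup operator in \cite{YY}. The particular
difficulty of \eqref{s1}--\eqref{s5} is that the source in \eqref{s3} leaves the
fluid density controlled only in $\Lp^{5/3}$.

The only earlier proof of Theorem~\ref{thm} that we know is that of \cite{BDM}.
There the data are smoothed, the transport field is mollified and the moments
are truncated in $\xxi$. The resulting system is solved by a Galerkin method
inside Schauder's theorem, with the stability theory of DiPerna and Lions
\cite{DL} providing continuity of the map. A nonlinear Gr\"onwall lemma gives
uniform bounds for a short time. The limit is then taken by means of a
commutator lemma for weak products (developed further in \cite{Mou}) and the
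$\Lp^q$ theory of the Leray projector. Finally the energy inequality is
recovered and used to continue the solution.
\medskip

We proceed differently. The fluid velocity $\uu$ is sought in a
finite-dimensional space, and $f$ and $\rho$ are transported exactly, from their
original data, by a field $\vv$ which is piecewise constant in time. For given
$\vv$ the problem is linear. We reset $\vv$ to the current value of $\uu$
whenever the two differ by $1/n$, so that the energy inequality holds up to
$O(1/n)$ by construction. The energy then controls, in a H\"older norm in time,
the projection of $\uu$ on the Fourier modes of order at most $k$, provided that
this projection is taken in $\Lp^2(\sigma\,\dd\xx)$. For $k=n$, this shows that
finitely many resets suffice. For fixed $k$ and $n\to\infty$, it gives
compactness.

Most of these ingredients have been used before. Discretizing only the velocity
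is the semi-Galerkin method for nonhomogeneous fluids \cite{AKM,Sim}. For the
Vlasov--Navier--Stokes system, a spectral approximation of the fluid is combined
with the exact kinetic flow by Danchin \cite{Dan} and by Li
\cite[Theorem 11.4]{Li}, who both close the scheme by a contraction argument.
Compactness through finitely many modes goes back to Hopf \cite{Hopf}. Its
version with density-weighted projections and inversion of the mass matrix
appears in Chen and Du \cite[Section 3.4]{CD}, where it is applied to a
stochastic Cahn--Hilliard--Navier--Stokes system with uniform density bounds.
Freezing a coefficient is the idea of the Cauchy--Euler polygon, and resetting
it at an error threshold is known in control theory as event-triggered sampling
\cite{Tab}. Our contribution is to combine these devices so that a single
estimate yields both the approximate solutions and their compactness. No result
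of the works just cited is used below. We rely only on the basic theory of
ordinary differential equations, the theorems of Ascoli and Banach--Alaoglu, and
the Sobolev embedding $\Hs^1(\T^3)\subset\Lp^6(\T^3)$.
\medskip

The approximate solutions are constructed in Section~\ref{sec:app}. In
Section~\ref{sec:lim} we let $n\to\infty$ and obtain Theorem~\ref{thm}. Two
classical interpolation inequalities are proved in the Appendix.

\section{Existence for an approximate system}\label{sec:app}

From now on, $C$ denotes constants which depend only on $T$ and on the initial
data, and $C_k$ constants which may also depend on an integer $k$. We fix Borel
representatives of the data.

\subsection{Definition of the approximate system}\label{sub:def}

Let $V_n$ be the space of real divergence-free trigonometric polynomials on
$\T^3$ with frequencies of modulus at most $n$, constants included. Fix $n\ge1$
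and a step function $\vv:[0,T]\to V_n$. We associate with $\vv$ a triplet
$(f,\rho,\uu)$ in two steps. Every function of time that we differentiate is
absolutely continuous, and the resulting identities hold almost everywhere.
\medskip

\emph{Step 1: the densities.} Let $Z_t=(X_t,\Xi_t)$ be the flow of the field
$(\xxi,\vv(t,\xx)-\xxi)$ on $\T^3\times\R^3$, and $Y_t$ the flow of $\vv$ on
$\T^3$, both starting from the identity. These fields are smooth and globally
Lipschitz in $(\xx,\xxi)$, with divergences $-3$ and $0$. Hence $Z_t$ and $Y_t$
are diffeomorphisms with Jacobians $e^{-3t}$ and $1$. Moreover
$|\Xi_t|\le|\xxi|+\sup_s\|\vv(s)\|_\infty$. Define $f\ge0$ and $\rho\ge0$ by
\[
f(t,Z_t(\xx,\xxi)):=e^{2t}\fin(\xx,\xxi),\qquad
\rho(t,Y_t(\xx)):=\rhoin(\xx)+\int_0^tm_0f(s,Y_s(\xx))\,\dd s .
\]
Changes of variables and Minkowski's inequality give, for $q\ge1$,
\begin{equation}\label{basic}
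\|f(t)\|_\infty\le e^{2T}\|\fin\|_\infty,\qquad M_0f(t)\le M_0\fin,\qquad
\|\rho(t)\|_q\le\|\rhoin\|_q+\int_0^t\|m_0f(s)\|_q\,\dd s .
\end{equation}
Since $\iint f\psi=e^{-t}\iint\fin\,\psi(t,Z_t)$ and
$\int\rho\chi=\int(\rho\chi)(t,Y_t)$, differentiation along the trajectories and
Fubini's theorem give
\begin{align}
\frac{\dd}{\dd t}\iint f\psi&=\iint f\big[\partial_t\psi+\xxi\cdot\nabla_\xx\psi
 +(\vv-\xxi)\cdot\nabla_{\xxi}\psi-\psi\big], \label{a1}\\
\frac{\dd}{\dd t}\int\rho\chi&=\int\rho\,(\partial_t+\vv\cdot\nabla_\xx)\chi
 +\int\chi\,m_0f . \label{a2}
\end{align}
In \eqref{a1}, $\psi$ may be smooth and compactly supported. It may also be
$|\xxi|^2$, by the bound on $\Xi_t$ and the assumption on $\fin$. In \eqref{a2},
$\chi$ may be smooth or, by the product rule, a finite sum of products of a
Lipschitz function of $t$ with a smooth function of $\xx$. As
$\nabla_\xx\cdot\vv=0$, \eqref{a2} also holds with $\sigma$ in place of $\rho$.
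\medskip

\emph{Step 2: the velocity.} Let $\uu(0)$ be the orthogonal projection of $\uin$
on $V_n$ in $\Lp^2(\sigin\,\dd\xx)$. It does not depend on $\vv$, and
\begin{equation}\label{init}
\int\sigin\uu(0)\cdot\pph=\int\sigin\uin\cdot\pph\quad\text{for }\pph\in V_n,
\qquad E(0)\le\Ein .
\end{equation}
We look for a Lipschitz map $\uu:[0,T]\to V_n$ with this initial value such
that, for every Lipschitz $\pph:[0,T]\to V_n$,
\begin{equation}\label{a3}
\frac{\dd}{\dd t}\int\sigma\uu\cdot\pph
=\int\sigma\uu\cdot(\partial_t+\vv\cdot\nabla_\xx)\pph
-\int\nabla_\xx\uu:\nabla_\xx\pph+\iint f\,(2\xxi-\uu)\cdot\pph .
\end{equation}
By the product rule, it is enough to let $\pph$ run through an
$\Lp^2$-orthonormal basis $(\ee_i)$ of $V_n$. For the coordinates $a(t)$ of
$\uu(t)$, \eqref{a3} then reads
\[
(Ga)'=Ba+g,\qquad G_{ij}:=\int\sigma\,\ee_i\cdot\ee_j ,
\]
where $B$ and $g$ are bounded measurable functions of $t$. The matrix $G$ is
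Lipschitz by \eqref{a2}, and $G\ge\mathrm{Id}$ because $\sigma\ge1$. This is
therefore a linear differential equation for $Ga$ with bounded coefficients, and
$\uu$ exists and is unique on $[0,T]$.
\medskip

By uniqueness for all these differential equations, the construction is
\emph{causal}: the restriction of $(f,\rho,\uu)$ to $[0,\tau]$ depends only on
the restriction of $\vv$ to $[0,\tau)$. Our approximate system consists of the
linear equations above and the requirement that $\vv$ be close to $\uu$.

\begin{prop}\label{prop:app}
For every $n\ge1$ there is a step function $\vv_n:[0,T]\to V_n$ whose associated
triplet $(f_n,\rho_n,\uu_n)$ satisfies
$\|\vv_n(t)-\uu_n(t)\|_\infty\le1/n$ for all $t\in[0,T)$.
\end{prop}

The proof is given in Subsection~\ref{sub:ex}, after the estimates on which it
rests.

\subsection{Estimates}

Let $\vv$ and $(f,\rho,\uu)$ be as in Subsection~\ref{sub:def}. For
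$1\le k\le n$, let $\ww^k(t)$ be the orthogonal projection of $\uu(t)$ on $V_k$
in $\Lp^2(\sigma(t)\,\dd\xx)$. Note that $\ww^n=\uu$.

\begin{lem}\label{lem:est}
Let $\tau\in(0,T]$, and assume that $\|\vv(t)-\uu(t)\|_\infty\le1/n$ for
$t\in[0,\tau)$. Then, for $s,t\in[0,\tau]$ and $1\le k\le n$,
\begin{gather}
E(t)+\int_0^tD\le\Ein+\frac Cn, \label{e1}\\
\|m_0f(t)\|_{5/3}+\|\sigma(t)\|_{5/3}\le C, \label{e2}\\
\|\ww^k(t)\|_2\le C,\qquad\|\ww^k(t)-\ww^k(s)\|_\infty\le C_k|t-s|^{1/2}. \label{e3}
\end{gather}
The constants do not depend on $n$, $\tau$ or $\vv$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:est}]
\emph{Step 1: energy.} Take $\pph=\uu$ in \eqref{a3}, and subtract \eqref{a2}
written for $\sigma$ and $\chi=|\uu|^2/2$. The terms containing
$\partial_t+\vv\cdot\nabla_\xx$ cancel, which leaves the first identity below.
The second is \eqref{a1} with $\psi=|\xxi|^2/2$.
\begin{align*}
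\frac12\frac{\dd}{\dd t}\int\sigma|\uu|^2
 &=-\|\nabla_\xx\uu\|_2^2+\iint f\Big(2\,\xxi\cdot\uu-\frac32|\uu|^2\Big),\\
\frac12\frac{\dd}{\dd t}M_2f&=\iint f\Big(\xxi\cdot\vv-\frac32|\xxi|^2\Big).
\end{align*}
Adding them and using $|\xxi|\le1+|\xxi|^2/2$, we get on $(0,\tau)$
\[
E'+D=\iint f\,\xxi\cdot(\vv-\uu)\le\frac1n\,(M_0\fin+E).
\]
Thus $F(t):=M_0\fin+E(t)+\int_0^tD$ satisfies $F'\le F/n$. By \eqref{init},
$F(t)\le e^{T/n}(M_0\fin+\Ein)$, and \eqref{e1} follows.
\smallskip

\emph{Step 2: densities.} By \eqref{basic} and \eqref{e1}, both $\|f(t)\|_\infty$
and $M_2f(t)$ are at most $C$. Lemma~\ref{lem:mom} then bounds
$\|m_0f(t)\|_{5/3}$, and \eqref{basic} with $q=5/3$ bounds $\|\rho(t)\|_{5/3}$.
This proves \eqref{e2}.
\smallskip

\emph{Step 3: projections.} Now let $(\ee_i)$ be an $\Lp^2$-orthonormal basis of
$V_k$, and let $a(t)$ be the coordinates of $\ww^k(t)$. The definition of
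$\ww^k$ means that
\[
Ga=b,\qquad G_{ij}:=\int\sigma\,\ee_i\cdot\ee_j,\qquad b_i:=\int\sigma\uu\cdot\ee_i .
\]
Since $\sigma\ge1$ and a projection does not increase the norm, we have
$G\ge\mathrm{Id}$ and
\[
|a|^2=\|\ww^k\|_2^2\le\int\sigma|\ww^k|^2\le\int\sigma|\uu|^2\le C .
\]
On $(0,\tau)$ we have $|\vv|\le1+|\uu|$, and $\int\sigma(1+|\uu|)^2\le C$ by
\eqref{e1} and \eqref{e2}. Hence \eqref{a2} and \eqref{a3} give
\begin{align*}
|G'|&\le C_k\Big(\int\sigma|\vv|+M_0f\Big)\le C_k,\\
|b'|&\le C_k\Big(\int\sigma|\uu||\vv|+\|\nabla_\xx\uu\|_2
 +\iint f\,|\xxi|+\iint f\,|\xxi-\uu|\Big)\le C_k\big(1+\sqrt D\,\big),
\end{align*}
where the last two integrals were estimated by the Cauchy--Schwarz inequality
and the bound on $M_0f$. By \eqref{e1}, the derivative $a'=G^{-1}(b'-G'a)$ is
therefore bounded by $C_k$ in $\Lp^2(0,\tau)$. This gives
$|a(t)-a(s)|\le C_k|t-s|^{1/2}$, and so \eqref{e3}.
\end{proof}

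\subsection{Existence of approximate solutions}\label{sub:ex}

\begin{proof}[Proof of Proposition \ref{prop:app}]
Set $t_0:=0$. Suppose that $t_j<T$, and that $\vv$ has been chosen on $[0,t_j)$
so that $\|\vv-\uu\|_\infty\le1/n$ there. By causality, $\uu(t_j)$ is already
determined. Give $\vv$ the constant value $\uu(t_j)$ on $[t_j,T]$, and consider
the associated triplet. Its velocity $\uu$ is continuous, and is unchanged on
$[0,t_j]$. Let $t_{j+1}$ be the first time $t>t_j$ at which
\[
\|\uu(t)-\uu(t_j)\|_\infty=\frac1n ,
\]
or $t_{j+1}:=T$ if there is no such time. Then $\|\vv-\uu\|_\infty\le1/n$ on
$[0,t_{j+1})$. If $t_{j+1}=T$, the construction is complete. Otherwise we keep
$\vv$ on $[0,t_{j+1})$ and repeat.

In the latter case, \eqref{e3} with $\tau=t_{j+1}$ and $k=n$ gives
$1/n\le C_n(t_{j+1}-t_j)^{1/2}$, where $C_n$ does not depend on $j$. The steps
are thus bounded below, and $T$ is reached after finitely many of them.
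\end{proof}

\section{Passage to the limit and proof of the theorem}\label{sec:lim}

Let $\vv_n$ and $(f_n,\rho_n,\uu_n)$ be given by Proposition~\ref{prop:app}, and
let $\sigma_n,E_n,D_n,\ww_n^k$ be the corresponding quantities. They satisfy
\eqref{basic} and \eqref{e1}--\eqref{e3} on all of $[0,T]$. In particular,
$(\uu_n)$ is bounded in $\Lp^2_t(\Hs^1_\xx)$.

\subsection{Compactness of the velocities}

\begin{prop}\label{prop:comp}
There is a divergence-free $\uu\in\Lp^2_t(\Hs^1_\xx)$ such that, along a
subsequence, $\uu_n\rightharpoonup\uu$ weakly in $\Lp^2_t(\Hs^1_\xx)$, and both
$\uu_n$ and $\vv_n$ tend to $\uu$ strongly in $\Lp^2_t(\Lp^5_\xx)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
Fix $k\ge1$. By \eqref{e3} and Ascoli's theorem, $(\ww_n^k)_{n\ge k}$ is
relatively compact in $\mathcal C([0,T];V_k)$, hence in $\Lp^2_t(\Lp^2_\xx)$.
Let $P_k$ be the truncation of Fourier series to frequencies of modulus at most
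$k$. Then $P_k\uu_n(t)$ belongs to $V_k$, and $\ww_n^k(t)$ is the point of $V_k$
closest to $\uu_n(t)$ in $\Lp^2(\sigma_n(t)\,\dd\xx)$. At each time, therefore,
\begin{align*}
\|\uu_n-\ww_n^k\|_2^2&\le\int\sigma_n|\uu_n-\ww_n^k|^2\le\int\sigma_n|\uu_n-P_k\uu_n|^2\\
&\le\|\sigma_n\|_{5/3}\,\|\uu_n-P_k\uu_n\|_5^2\le Ck^{-1/5}\|\nabla_\xx\uu_n\|_2^2 ,
\end{align*}
by \eqref{e2} and Lemma~\ref{lem:fou}. Integrating in time, we see that all the
$\uu_n$ with $n\ge k$ lie within a distance $Ck^{-1/10}$ of a relatively compact
subset of $\Lp^2_t(\Lp^2_\xx)$. As $k$ is arbitrary, $(\uu_n)$ is totally
bounded in that space.

A subsequence thus converges to a divergence-free field $\uu$, strongly in
$\Lp^2_t(\Lp^2_\xx)$ and weakly in $\Lp^2_t(\Hs^1_\xx)$. It is bounded in
$\Lp^2_t(\Lp^6_\xx)$, so it converges in $\Lp^2_t(\Lp^5_\xx)$ by H\"older's
inequality. The same holds for $\vv_n$, since $\|\vv_n-\uu_n\|_\infty\le1/n$.
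\end{proof}

\subsection{Convergence of the nonlinear terms}

By \eqref{basic} and \eqref{e2}, we may extract a further subsequence along
which
\[
f_n\overset{\star}{\rightharpoonup}f\ \text{ in }\Lp^\infty([0,T]\times\T^3\times\R^3),
\qquad
\rho_n\overset{\star}{\rightharpoonup}\rho\ \text{ and }\
m_0f_n\overset{\star}{\rightharpoonup}\mu\ \text{ in }\Lp^\infty_t(\Lp^{5/3}_\xx).
\]
The limits are nonnegative, and $f\le e^{2T}\|\fin\|_\infty$.

Suppose that $g_n\ge0$ and that $g_n\to g$ in
$\Lp^1([0,T]\times\T^3\times\{|\xxi|\le R\})$ for every $R$. The integrals of
$f_ng_n$ over each of these sets converge to those of $fg$. Letting
$R\to\infty$, we find
\begin{equation}\label{lsc}
\int_0^T\!\!\iint fg\,\dd t\le\liminf_{n\to\infty}\int_0^T\!\!\iint f_ng_n\,\dd t .
\end{equation}
The choice $g_n=|\xxi|^2$ gives $\int_0^TM_2f\le C$. For $R\ge1$, the integral
of $(1+|\xxi|)(f_n+f)$ over $[0,T]\times\T^3\times\{|\xxi|>R\}$ is then at most
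$C/R$. It follows that $m_0f_n\rightharpoonup m_0f$ and
$\mm_1f_n\rightharpoonup\mm_1f$ weakly in $\Lp^1([0,T]\times\T^3)$. In
particular, $\mu=m_0f$.

By Proposition~\ref{prop:comp}, the sequences $\uu_n$, $\vv_n$ and
$\uu_n\otimes\vv_n$, as well as $|\uu_n|^2$, converge strongly in
$\Lp^1_t(\Lp^{5/2}_\xx)$, a space whose dual is $\Lp^\infty_t(\Lp^{5/3}_\xx)$.
Consequently
\begin{equation}\label{prod}
\begin{gathered}
\rho_n\vv_n\rightharpoonup\rho\uu,\qquad
\sigma_n\uu_n\rightharpoonup\sigma\uu,\qquad
\uu_n\,m_0f_n\rightharpoonup\uu\,m_0f,\\
\sigma_n\uu_n\otimes\vv_n\rightharpoonup\sigma\uu\otimes\uu,\qquad
\sigma_n|\uu_n|^2\rightharpoonup\sigma|\uu|^2,
\end{gathered}
\end{equation}
weakly in $\Lp^1([0,T]\times\T^3)$. Similarly, $f_n\vv_n\rightharpoonup f\uu$
against bounded test functions with compact support in $\xxi$.

Integrating \eqref{a1} and \eqref{a2} over $[0,T]$ and letting $n\to\infty$, we
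obtain \eqref{w1} and \eqref{w2}. Next, let $\pph$ be a test field as in
\eqref{w3}. For $n\ge k$ we may use $P_k\pph$ in \eqref{a3}. Integrating in
time, using \eqref{init} and letting $n\to\infty$, we obtain \eqref{w3} for
$P_k\pph$. Since $\pph$ is smooth, $P_k\pph\to\pph$ in
$\mathcal C^1([0,T]\times\T^3)$ as $k\to\infty$, and \eqref{w3} holds for
$\pph$. Thus $(f,\rho,\uu)$ is a weak solution.

\subsection{Energy estimate}

Let $0\le t<t+h\le T$. Averaging \eqref{e1} over $[t,t+h]$ and using $D_n\ge0$,
we get
\[
\frac1h\int_t^{t+h}E_n+\int_0^tD_n\le\Ein+\frac Cn .
\]
Each of the four terms that make up the left-hand side is lower semicontinuous
along our subsequence. The term containing $\sigma_n|\uu_n|^2$ converges by
\eqref{prod}. The term containing $\nabla_\xx\uu_n$ is weakly lower
semicontinuous in $\Lp^2_t(\Hs^1_\xx)$. The two terms containing $f_n$ are
covered by \eqref{lsc}, with $g_n=\mathbf 1_{[t,t+h]}|\xxi|^2$ and
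$g_n=\mathbf 1_{[0,t]}|\uu_n-\xxi|^2$. Hence
\[
\frac1h\int_t^{t+h}E+\int_0^tD\le\Ein .
\]
In particular $E\in\Lp^1(0,T)$, and letting $h\to0$ at its Lebesgue points gives
\eqref{energy}. Finally, $\|\uu(t)\|_2^2\le2E(t)$, so that
$\uu\in\Lp^\infty_t(\Lp^2_\xx)$. Theorem~\ref{thm} is proved. \qed

\section{Appendix}

Both inequalities below are classical. The first is a special case of the moment
estimate used in \cite{BDGM,BDM}.

\subsection{A moment inequality}

\begin{lem}\label{lem:mom}
If $h\in\Lp^\infty(\T^3\times\R^3)$ is nonnegative and $M_2h<\infty$, then
\[
\|m_0h\|_{5/3}\le\Big(1+\frac{4\pi}3\|h\|_\infty\Big)(M_2h)^{3/5}.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:mom}]
Splitting the integral at $|\xxi|=r$ gives
$m_0h\le\frac{4\pi}3\|h\|_\infty r^3+r^{-2}m_2h$ for every $r>0$. Where $m_2h>0$,
choose $r=(m_2h)^{1/5}$; elsewhere $m_0h=0$. It remains to take the $\Lp^{5/3}$
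norm.
\end{proof}

\subsection{Truncation of Fourier series}

\begin{lem}\label{lem:fou}
For $\ww\in\Hs^1(\T^3)$ and $k\ge1$, we have
$\|\ww-P_k\ww\|_5\le Ck^{-1/10}\|\nabla_\xx\ww\|_2$, with an absolute constant
$C$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:fou}]
Let $\mathbf z:=\ww-P_k\ww$. Parseval's identity gives
$\|\mathbf z\|_2\le k^{-1}\|\nabla_\xx\ww\|_2$ and
$\|\nabla_\xx\mathbf z\|_2\le\|\nabla_\xx\ww\|_2$. The Sobolev embedding then
gives $\|\mathbf z\|_6\le C\|\nabla_\xx\ww\|_2$. We conclude by H\"older's
inequality $\|\mathbf z\|_5\le\|\mathbf z\|_2^{1/10}\|\mathbf z\|_6^{9/10}$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AB} O. Anoshchenko, A. Boutet de Monvel-Berthier, The existence of the
global generalized solution of the system of equations describing suspension
motion, \emph{Math. Methods Appl. Sci.} 20 (1997), 495--519.

\bibitem{AKM} S. N. Antontsev, A. V. Kazhikhov, V. N. Monakhov, \emph{Boundary
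Value Problems in Mechanics of Nonhomogeneous Fluids}, North-Holland, 1990.

\bibitem{BDM} S. Benjelloun, L. Desvillettes, A. Moussa, Existence theory for
the kinetic-fluid coupling when small droplets are treated as part of the fluid,
\emph{J. Hyperbolic Differ. Equ.} 11 (2014), 109--133. Statement numbers refer
to arXiv:1303.6527.

\bibitem{BDGM} L. Boudin, L. Desvillettes, C. Grandmont, A. Moussa, Global
existence of solutions for the coupled Vlasov and Navier--Stokes equations,
\emph{Differential Integral Equations} 22 (2009), 1247--1271.

\bibitem{CD} Y. Chen, J. Du, Weak martingale solutions and large deviations for
a variable-density anisotropic Cahn--Hilliard--Navier--Stokes system,
arXiv:2612.01511 (2026).

\bibitem{Dan} R. Danchin, Fujita--Kato solutions and optimal time decay for the
Vlasov--Navier--Stokes system in the whole space, arXiv:2405.09937 (2024).

\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations,
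transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{Hopf} E. Hopf, \"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen
Grundgleichungen, \emph{Math. Nachr.} 4 (1951), 213--231.

\bibitem{Li} X. Li, Sharp nonuniqueness for the Vlasov--Navier--Stokes system,
arXiv:2611.18554 (2026).

\bibitem{Mou} A. Moussa, Some variants of the classical Aubin--Lions lemma,
\emph{J. Evol. Equ.} 16 (2016), 65--93.

\bibitem{Sim} J. Simon, Nonhomogeneous viscous incompressible fluids: existence
of velocity, density, and pressure, \emph{SIAM J. Math. Anal.} 21 (1990),
1093--1117.

\bibitem{Tab} P. Tabuada, Event-triggered real-time scheduling of stabilizing
control tasks, \emph{IEEE Trans. Automat. Control} 52 (2007), 1680--1685.

\bibitem{WY} D. Wang, C. Yu, Global weak solutions to the inhomogeneous
Navier--Stokes--Vlasov equations, arXiv:1303.6922 (2013).

\bibitem{YY} L. Yao, C. Yu, Existence of global weak solutions for the
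Navier--Stokes--Vlasov--Boltzmann equations, \emph{J. Differential Equations}
265 (2018), 5575--5603.

\bibitem{Yu} C. Yu, Global weak solutions to the incompressible
Navier--Stokes--Vlasov equations, \emph{J. Math. Pures Appl.} 100 (2013),
275--293.

\end{thebibliography}

\end{document}
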